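\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\DeclareMathOperator{\rk}{rk}
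\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Hom}{Hom}

\title{Generic Torelli for Prym varieties of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to C$ be a finite cover of a complex curve of genus $g\geq 20$, with arbitrary ramification. We show that a general cover of a given topological type is determined by its Prym variety, provided that the cover is Galois and the irreducible representations of its group have dimension less than $g/4$, or that its degree is at most $g/4$, or that it is trivial over a subsurface of genus two. With no condition on the topological type, we show that the isogeny class of the Prym variety of a very general cover determines $C$. The proofs recognize Schiffer variations by their rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

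Torelli's theorem recovers a curve from its polarized Jacobian. The analogue of the Jacobian for a finite map of smooth projective curves $f\colon X\to C$ is the Prym variety $\Prym(f)$, the identity component of the kernel of the norm map $JX\to JC$, polarized by restriction from $JX$. The Prym--Torelli problem asks whether $\Prym(f)$ determines $f$. For \'etale double covers the answer is negative in every genus, because of the tetragonal construction \cite{Don}. However, by a theorem of Friedman--Smith \cite{FS} and Kanev \cite{Kan}, a \emph{general} \'etale double cover of a curve of genus at least $7$ is determined by its Prym variety.

The same question makes sense for covers with any monodromy group and any ramification. It has been studied mostly for double covers and cyclic covers. In this paper we answer it for every monodromy group and every ramification type, once the genus of the base exceeds an explicit bound. The bound does not depend on the number of branch points.

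\subsection{Statement of results}
We work over $\C$. Fix a connected branched cover $\varphi\colon\Sigma'\to\Sigma_g$ of closed oriented surfaces, of degree $d\geq2$, where $\Sigma_g$ has genus $g$. Let $\sH_\varphi$ be the Hurwitz space of isomorphism classes of maps of curves $f\colon X\to C$ topologically equivalent to $\varphi$. Both $C$ and the branch points vary, and $\sH_\varphi$ is an irreducible variety. The \emph{Prym map} sends $f\in\sH_\varphi$ to the polarized abelian variety $\Prym(f)$.

\begin{theorem}\label{thm:prym}
Let $g\geq20$, and suppose that one of the following holds:
\begin{enumerate}
\item $\varphi$ is Galois, and every irreducible complex representation of its Galois group has dimension less than $g/4$;
\item $d\leq g/4$;
\item $\varphi$ restricts to a trivial cover over some subsurface of genus two with one boundary component.
\end{enumerate}
Then the Prym map on $\sH_\varphi$ is generically injective. In case (1), a very general $f\in\sH_\varphi$ is the only member of $\sH_\varphi$ whose Prym variety is isogenous to $\Prym(f)$.
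\end{theorem}

We prove Theorem~\ref{thm:prym} in \S\ref{ss:proof-prym}. Isogenies are never required to respect polarizations.

\begin{remark}
Case (1) includes all abelian, dihedral and generalized quaternion groups, whatever their order, for every $g\geq20$. Case (3) puts no bound on the degree: starting from any cover of a surface of genus $g-2$, one may attach two handles with trivial monodromy. Some lower bound on $g$ is needed, since the Prym map for \'etale double covers of genus $6$ curves has degree $27$ \cite{DS}.
\end{remark}

For covers outside these three cases we do not prove generic injectivity. We can still recover the base curve.

\begin{theorem}\label{thm:base}
Let $g\geq20$ and let $\varphi$ be arbitrary. Let $f\colon X\to C$ be a very general member of $\sH_\varphi$, and let $f'\colon X'\to C'$ be any member. If $\Prym(f)$ and $\Prym(f')$ are isogenous, then $C\simeq C'$.
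\end{theorem}

The arguments are best phrased for local systems. Let $\Sigma_{g,n}$ be the complement of $n\geq0$ points in $\Sigma_g$, with inclusion $j$.

\begin{definition}
A \emph{coefficient system} is a nonzero $\Q$-local system $\V$ on $\Sigma_{g,n}$ with finite monodromy, no nonzero global sections, and nontrivial monodromy around each puncture.
\end{definition}

A point $t$ of the Teichm\"uller space $\sT$ of $\Sigma_{g,n}$ gives a curve $C_t$, a reduced divisor $D_t$ of degree $n$, and a weight one Hodge structure $H_t(\V)$ on $H^1(\Sigma_g,j_*\V)$.

\begin{theorem}\label{thm:local-systems}
Let $g\geq20$. Let $\V$ and $\V'$ be coefficient systems on $\Sigma_{g,n}$ such that every irreducible summand of $\V_\C$ and of $\V'_\C$ has rank less than $g/4$. Let $t\in\sT$ be very general and let $t'\in\sT$ be arbitrary. Then every isomorphism of rational Hodge structures $H_t(\V)\to H_{t'}(\V')$ is induced by an isomorphism of triples
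$$(C_t,D_t,\V)\simeq(C_{t'},D_{t'},\V').$$
\end{theorem}

We prove Theorems~\ref{thm:base} and~\ref{thm:local-systems} in \S\ref{ss:proof-isogeny}. The second shows that a single isogeny factor of the Prym variety often determines the cover. For a $G$-cover $X\to C$ and a rational representation $V$ of $G$, let $A_V(X)$ be the abelian variety, defined up to isogeny, with first cohomology $(H^1(X,\Q)\otimes V)^G$. The Prym--Tyurin varieties attached to reflection representations of Weyl groups are examples.

\begin{corollary}\label{cor:isotypic}
Let $g\geq20$. Let $V$ be a faithful rational representation of a nontrivial finite group $G$, with $V^G=0$, whose irreducible complex summands have dimension less than $g/4$. Let $X\to C$ be a $G$-cover of a genus $g$ curve, very general in its topological type. If $X'\to C'$ is a $G$-cover of the same type and $A_V(X')$ is isogenous to $A_V(X)$, then the maps $X\to C$ and $X'\to C'$ are isomorphic.
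\end{corollary}

\subsection{Previous work}
Further proofs of the generic Torelli theorem for \'etale double covers were given by Welters \cite{Wel} and Debarre \cite{Deb}. For ramified double covers, generic injectivity was proved in most cases by Marcucci--Pirola \cite{MP}, and the last cases were settled by Naranjo--Ortega \cite{NO1}. With at least six branch points the Prym map is even injective \cite{NO2}.

For cyclic covers, Lange--Ortega \cite{LO} proved generic finiteness in most cases. Injectivity results over hyperelliptic base curves appear in \cite{NOS,BNOS,Sha}, and a generic Torelli theorem for cyclic covers is the subject of the recent paper of Bor\'owka--Shatsila \cite{BS}. Bor\'owka--Ortega \cite{BO} treat \'etale Klein covers of genus three curves. These papers reach small genera, where our methods say nothing. On the other hand, we know of no earlier theorem that applies to an arbitrary group.

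Landesman--Litt--Sawin \cite[\S6]{LLS} prove a Torelli theorem for unitary local systems in which the pointed curve is given. They compare two irreducible local systems of rank $r$ on one versal family, and recover an isomorphism between them from an isomorphism of infinitesimal variations of Hodge structure. They assume $g\geq2r+2$, and also $g>r^2$ if there are punctures. In Theorem~\ref{thm:local-systems} the curve and the punctures have to be recovered as well. We use their description of the derivative of the period map, their method of reading off a bundle from that derivative, and an obstruction argument from \cite[\S4]{LLS}, which builds on \cite{LL1}.

The reduction of a generic Torelli statement to a variational one is standard; see \cite{CDT} and \cite[\S1]{Voi}. Schiffer variations have been used to prove generic Torelli theorems by Voisin \cite{Voi} and Shepherd-Barron \cite{SB}. The comparison between the rank of a cup product map and the Clifford index, by way of a rank two extension, appears in \cite{GL,CP,BGN}.

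\subsection{Ideas of the proof}
A failure of generic injectivity produces two families of covers with the same variation of Hodge structure. We show in three steps that the families agree. Write $r$ for the rank of $\V$.

\subsubsection{Recovering the curve}
A Schiffer variation acts on cohomology with rank at most $r$. We prove an approximate converse, Proposition~\ref{prop:small-rank}: if a deformation of $(C,D)$ acts with rank at most $r$, then the underlying deformation of $C$ is supported on at most three points. The inputs are the bound of Feyzbakhsh--Li \cite{FL} on sections of semistable bundles and a degree estimate in which the contribution of the branch points cancels. The result is therefore uniform in both $r$ and $n$. Applied to the Schiffer variations of the second curve, and to sums of four of them, it produces a map from the second curve to the first.

\subsubsection{Recovering the branch points}
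Next we show that adding a motion of the branch points to a Schiffer variation strictly increases its rank. This rests on two bounds for sections of flat bundles on a general curve, proved in \S\ref{s:sections}.

\subsubsection{Recovering the cover}
The kernel of a Schiffer variation consists of the forms vanishing at its center. It follows that the isomorphism of Hodge structures comes from a meromorphic isomorphism of bundles. Differentiating along one more Schiffer variation shows that this isomorphism is flat. A Galois cover is then determined. For other covers we use the polarization and the integral structure to locate the root lattice $A_{d-1}$ in each fiber.

\section{Notation and preliminaries on period maps}\label{s:notation}

\subsection{Notation}
Throughout, $g\geq20$. A point of $\sT$ is \emph{very general} if it avoids a countable union of nowhere dense locally closed analytic subsets. A very general point of $\sH_\varphi$ is the image of such a point. Mapping classes preserve the orientation and may permute the punctures.

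Suppose that $\varphi$ is branched exactly over the $n$ punctures. Each $t\in\sT$ gives a cover $f_t\colon X_t\to C_t$, and the resulting map $\sT\to\sH_\varphi$ is holomorphic and surjective, with discrete fibers. The trace zero part $\V_\varphi$ of $\varphi_*\Q|_{\Sigma_{g,n}}$ is a coefficient system of rank $d-1$, and
$$H_t(\V_\varphi)=H^1(\Prym(f_t),\Q).$$

For any coefficient system we write $H(\V)=H^1(\Sigma_g,j_*\V)$. The period map $P_\V$ sends $t$ to the point $H^{1,0}_t(\V)$ of a Grassmannian of $H(\V)_\C$.

\subsection{Spreading out an isomorphism}
\begin{definition}
A \emph{matching} of coefficient systems $\V$ and $\V'$ is a pair $(\sZ,\theta)$. Here $\sZ\subset\sT\times\sT$ is a connected locally closed complex submanifold on which both projections are submersions, and $\theta\colon H(\V)\to H(\V')$ is a $\Q$-linear map which is an isomorphism of Hodge structures $H_t(\V)\to H_{t'}(\V')$ for every $(t,t')\in\sZ$.
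\end{definition}

\begin{lemma}\label{lem:spread}
Suppose that the generic rank $k'$ of $dP_{\V'}$ is at most the generic rank $k$ of $dP_\V$. Let $t$ be very general, let $t'$ be arbitrary, and let $\theta\colon H_t(\V)\to H_{t'}(\V')$ be an isomorphism of rational Hodge structures. Then there is a matching $(\sZ,\theta)$ with $(t,t')\in\sZ$ and $\dim\sZ=2\dim\sT-k$.
\end{lemma}

\begin{proof}
By stratifying and using the constant rank theorem, cover $\sT$ by countably many locally closed submanifolds $A_i$ whose images $B_i=P_{\V'}(A_i)$ are locally closed submanifolds. We may arrange that for each $i$, either $\dim B_i<k'$, or $A_i$ is open and $A_i\to B_i$ is a submersion with $\dim B_i=k'$.

For each $i$ and each of the countably many $\Q$-linear isomorphisms $\theta$, the set $(\theta P_\V)^{-1}(B_i)$ is locally closed and analytic. Discard from $\sT$ those points of this set that are not interior to it. Discard also the points where $dP_\V$ has rank less than $k$.

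Suppose that $t$ remains and that $\theta P_\V(t)=P_{\V'}(t')$, with $t'\in A_i$. Then $\theta P_\V$ maps a neighborhood $A$ of $t$ into $B_i$ with rank $k$. Hence $\dim B_i=k=k'$, the set $A_i$ is open, and both $A$ and $A_i$ map submersively to $B_i$. Let $\sZ$ be the component of $A\times_{B_i}A_i$ containing $(t,t')$.
\end{proof}

\section{Review of canonical extensions and the derivative of the period map}\label{s:review}

Fix $(C,D)=(C_t,D_t)$. Put $U=C-D$, and write $\omega$ for the canonical bundle of $C$.

\subsection{Extensions of a flat bundle}
Let $\W$ be a complex local system on $U$ with finite monodromy. Near $p\in D$, choose a coordinate $z$ and a multivalued flat frame $v_i$ of eigenvectors of the local monodromy. There are unique rational numbers $\alpha_{p,i}\in[0,1)$ such that the sections $z^{\alpha_{p,i}}v_i$ are single-valued. These sections generate Deligne's extension $E$ of $\W\otimes\sO_U$.

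For $S\subset D$, let $E_S\supset E$ be the extension obtained by replacing every nonzero exponent $\alpha_{p,i}$ with $p\in S$ by $\alpha_{p,i}-1$. The flat connection $\nabla$ has logarithmic poles on $E_S$. Put
$$w_S=\sum_{p\in S}\ \sum_{\alpha_{p,i}\neq0}(1-\alpha_{p,i}).$$
The following is a form of the parabolic semistability of unitary local systems. We write $\mu_{\max}$ for the largest Harder--Narasimhan slope.

\begin{lemma}\label{lem:degree}
Let $W$ and $F$ be vector bundles on $C$ with $F|_U=\W\otimes W|_U$. Suppose that near each point of $D$ there is a decomposition $W=\bigoplus_iW_i$ into line bundles under which
$$F=(E_S\otimes W_1)\oplus\bigoplus_{i>1}(E\otimes W_i).$$
Then every subsheaf $N\subset F$ of rank $k$ satisfies $\deg N\leq k\,\mu_{\max}(W)+w_S$.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to C$ be the Galois cover that trivializes $\W$, and let $m$ be its degree. The bundles $\pi^*F$ and $F_0=(\pi^*W)^{\oplus\rk\W}$ agree over $U$. At a point of ramification index $e$, the section $z^\alpha v$ has order $e\alpha$. Summing over the negative exponents, we find that $\pi^*F\cap F_0$ has colength $mw_S$ in $\pi^*F$. Thus $\pi^*N\cap F_0$ has colength at most $mw_S$ in $\pi^*N$. Its degree is at most $km\,\mu_{\max}(W)$, because finite pullback preserves semistability.
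\end{proof}

\subsection{The derivative of the period map}
Now let $\W=\V_\C$ for a coefficient system $\V$ of rank $r$, and fix a flat positive definite form $\langle\ ,\ \rangle$ on $\V$. The form pairs the exponents $\alpha$ and $1-\alpha$, so
\begin{equation}\label{eq:duality}
E_S^\vee=E_{D-S},\qquad \operatorname{length}(E_S/E)=2w_S,\qquad \deg E_D=w_D.
\end{equation}
Taking invariants in the Hodge decomposition of $Y$ gives $H^0(E)=0$ and
$$H^{1,0}=H^0(E_D\otimes\omega),\qquad H^{0,1}=H^1(E)=(H^{1,0})^\vee.$$
By Riemann--Roch,
\begin{equation}\label{eq:dimension}
\dim H^{1,0}=r(g-1)+w_D.
\end{equation}

The tangent space to $\sT$ is
$$T=H^1(\omega^{-1}(-D))=H^0(\omega^2(D))^\vee.$$
For $\xi\in T$, let $\bar\xi\in H^1(\omega^{-1})=H^0(\omega^2)^\vee$ be the underlying deformation of $C$. The derivative of the period map in the direction $\xi$ is the cup product
$$\Phi(\xi)\colon H^0(E_D\otimes\omega)\longrightarrow H^1(E_D(-D))\longrightarrow H^1(E).$$
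This is Griffiths' formula applied to $Y$; see also \cite[Theorem 5.1.6]{LL2} and \cite[\S3]{LLS}. Under Serre duality, $\Phi(\xi)$ is the symmetric bilinear form
\begin{equation}\label{eq:form}
(s_1,s_2)\longmapsto\xi(\langle s_1,s_2\rangle)
\end{equation}
on $H^{1,0}$, where $\langle s_1,s_2\rangle\in H^0(\omega^2(D))$.

For $x\in C$, let $\xi_x\in T$ be evaluation at $x$ in a local trivialization of $\omega^2(D)$. If $x\notin D$, this is the \emph{Schiffer variation} at $x$. The vectors $\xi_p$ with $p\in D$ move one puncture each, and they span the kernel of $\xi\mapsto\bar\xi$.

\begin{lemma}\label{lem:schiffer}
Let $x\in U$ and $S\subset D$, and let $\xi=\xi_x+\sum_{p\in S}a_p\xi_p$ with all $a_p\neq0$. Then
$$\rk\Phi(\xi)\geq r+2\bigl(w_S-h^0(E_S(x))\bigr).$$
Moreover $\rk\Phi(\xi_x)\leq r$. If $H^0(E(x))=0$, then $H^{1,0}$ surjects onto the fiber of $E_D\otimes\omega$ at $x$, and $\ker\Phi(\xi_x)$ is the space of forms vanishing at $x$.
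\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $E_D\otimes\omega$ by $E_{D-S}\otimes\omega(-x)$. It has dimension $r+2w_S$. The form \eqref{eq:form} is pulled back from a form on $Q$, which is nondegenerate. Indeed, at $x$ it is a multiple of $\langle\ ,\ \rangle$, and at $p\in S$ it pairs $z^{\alpha-1}v\,dz$ with $z^{-\alpha}v'dz$ to give a fixed nonzero multiple of $\langle v,v'\rangle$.

By \eqref{eq:duality} and Serre duality, the image of $H^{1,0}$ in $Q$ has codimension $h^0(E_S(x))$. Restricting a symmetric form to a subspace of codimension $c$ lowers its rank by at most $2c$. This gives the inequality. The remaining assertions follow from the same description with $S=\emptyset$.
\end{proof}

\section{Deformations of small rank}\label{s:rank}

For $\mu\geq0$ put
$$b(\mu)=1+\frac1g+\frac{g\mu^2}{4(g-1)^2},$$
and put $b(\mu)=b(0)$ for $\mu<0$.

\begin{theorem}[Feyzbakhsh--Li {\cite[Theorem 1.1]{FL}}]\label{thm:FL}
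Let $C$ be a smooth curve of genus $g$ whose class generates the Picard group of a K3 surface. Then every semistable bundle $F$ on $C$ of slope $\mu\leq g-1$ satisfies
\begin{equation}\label{eq:FL}
h^0(F)\leq b(\mu)\rk F.
\end{equation}
\end{theorem}

Such curves exist in every genus. For fixed rank and degree, the curves carrying a semistable bundle that violates \eqref{eq:FL} form a closed subset of $\sM_g$, by boundedness, Langton's theorem \cite{Lan}, and semicontinuity. So \eqref{eq:FL} holds on a very general curve.

We say that $\eta\in H^0(\omega^2)^\vee$ is \emph{supported on} an effective divisor $Z$ if it vanishes on $H^0(\omega^2(-Z))$. If $\eta$ is supported on $Z$ and on $Z'$, and $\deg Z+\deg Z'<2g-2$, then $\eta$ is supported on $\min(Z,Z')$. This holds because $H^1(\omega^2(-\max(Z,Z')))=0$.

\begin{proposition}\label{prop:small-rank}
Suppose that \eqref{eq:FL} holds on $C$. Let $\V$ be a coefficient system of rank $r$, and let $\xi\in T$.
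\begin{enumerate}
\item If $\rk\Phi(\xi)\leq r$, then $\bar\xi$ is supported on a divisor of degree at most $3$.
\item If $\rk\Phi(\xi)\leq 4r$, then $\bar\xi$ is supported on a divisor of degree at most $7$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $\xi$ by a \v Cech cocycle of vector fields $\xi_{ij}$, for an open cover in which each point of $D$ lies in only one open set. Gluing by $(e,s)\mapsto(e+\xi_{ij}s,s)$ defines extensions
$$0\to\sO_C\to W\to\omega\to0,\qquad 0\to E\to F\to E_D\otimes\omega\to0.$$
The first has class $\bar\xi$. The connecting map of the second is $\Phi(\xi)$, so \eqref{eq:dimension} gives
\begin{equation}\label{eq:rank}
\rk\Phi(\xi)=r(g-1)+w_D-h^0(F).
\end{equation}
By construction, $F$ and $W$ satisfy the hypothesis of Lemma~\ref{lem:degree} with $S=D$.

The pairing $\langle e_1,s_2\rangle-\langle e_2,s_1\rangle$ is preserved by the gluing, and it identifies $F$ with $F^\vee\otimes\omega$. The $2r$ Harder--Narasimhan slopes of $F$, counted with multiplicity, can therefore be listed as
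$$\nu_1,\dots,\nu_r,\quad 2g-2-\nu_1,\dots,2g-2-\nu_r,\qquad\text{with all }\nu_i\leq g-1.$$
Apply \eqref{eq:FL} to the graded pieces of slope at most $g-1$, and to the Serre duals of the others. With Riemann--Roch this gives
$$h^0(F)\leq\sum_{i=1}^r\bigl(2b(\nu_i)+g-1-\nu_i\bigr).$$
Put $\kappa(\nu)=\nu-2b(\nu)$. Then \eqref{eq:rank} yields
\begin{equation}\label{eq:kappa}
\rk\Phi(\xi)\geq w_D+\sum_{i=1}^r\kappa(\nu_i).
\end{equation}

Let $m\in\{4,8\}$, and suppose that $\mu_{\max}(W)\leq2g-2-m$. Apply Lemma~\ref{lem:degree} to the step of the Harder--Narasimhan filtration of $F$ whose slopes exceed $2g-2-m$. We obtain
\begin{equation}\label{eq:partial}
\sum_{\nu_i<m}(m-\nu_i)\leq w_D.
\end{equation}
Let $\kappa_m=\min(\kappa(m),\kappa(g-1))$. Since $\kappa$ is concave, $\kappa(\nu)\geq\kappa_m$ for $m\leq\nu\leq g-1$. Since $b$ is nondecreasing, $\kappa(\nu)\geq\kappa_m-(m-\nu)$ for $\nu<m$. Substituting these bounds in \eqref{eq:kappa} and using \eqref{eq:partial}, we get
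$$\rk\Phi(\xi)\geq r\kappa_m.$$
For $g\geq20$ we have
$$\kappa(4)=2-\frac2g-\frac{8g}{(g-1)^2}>1,\qquad
\kappa(8)=6-\frac2g-\frac{32g}{(g-1)^2}>4,\qquad
\kappa(g-1)=\frac g2-3-\frac2g>4.$$

Take $m=4$ in case (1) and $m=8$ in case (2). It follows that $\mu_{\max}(W)>2g-2-m$. As $W$ has slope $g-1$, it has a line subbundle of degree greater than $2g-2-m$. This subbundle has positive degree, so it maps isomorphically to a subsheaf $\omega(-Z)$ of $\omega$, with $\deg Z<m$. The extension $W$ splits over $\omega(-Z)$. Hence $\bar\xi$ maps to zero in $H^1(\omega^{-1}(Z))$, which means that it is supported on $Z$.
\end{proof}

\section{Sections of flat bundles on general curves}\label{s:sections}

\begin{definition}\label{def:nonspecial}
A coefficient system is \emph{nonspecial} if, for $t$ in a dense open subset of $\sT$ and for general $x,y\in C_t$,
\begin{enumerate}
\item[(a)] $H^0(E(x+y))=0$, and
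\item[(b)] $h^0(E_S(x))<w_S$ for every nonempty $S\subset D_t$.
\end{enumerate}
\end{definition}

These bundles vary holomorphically over the connected Teichm\"uller space of $\Sigma_{g,n+2}$. By semicontinuity, it is enough to verify each condition at a single point. We give two criteria.

\subsection{Summands of small rank}

\begin{lemma}\label{lem:BN}
Let $F$ be a vector bundle on a Brill--Noether general curve. Let $N\subset F$ be the subsheaf generated by global sections, and let $k$ be its rank. Then
$$h^0(F)\leq\max\left(k,\ \deg N+k-\frac g2\right).$$
\end{lemma}

\begin{proof}
We may assume $k>0$. Since $N$ is globally generated, $k-1$ general sections span a trivial subbundle, with quotient $L=\det N$. So $h^0(F)\leq k-1+h^0(L)$. The Brill--Noether theorem \cite[Chapter V]{ACGH} gives $h^0(L)h^1(L)\leq g$. If $h^0(L)\geq2$, then $h^1(L)\leq g/2$, and $h^0(L)\leq\deg N+1-g/2$.
\end{proof}

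The next proof uses the obstruction argument of \cite[\S4]{LLS}.

\begin{lemma}\label{lem:obstruction}
Let $\W$ be a nontrivial irreducible complex local system of rank $r$ on $\Sigma_{g,n}$ with finite monodromy. Let $(C,D,x_1,\dots,x_m)$ be general, and put $F=E_S(x_1+\dots+x_m)$. If $H^0(F)\neq0$, then
$$g\leq r+m+w_S-1\qquad\text{or}\qquad \frac{3g}2\leq r(m+1)+w_S-1.$$
\end{lemma}

\begin{proof}
Let $u$ be a nonzero section, and put $B=D+\sum x_i$. The connection on $F$ is logarithmic along $B$. The section $u$ is not flat, so it gives a nonzero map $\nabla u\colon\omega^{-1}(-B)\to F$.

If $(C,B)$ is deformed by a cocycle $\xi_{ij}$ and the monodromy is kept fixed, then $F$ is reglued by $1+\epsilon\nabla_{\xi_{ij}}$. The obstruction to extending $u$ is thus the class of $\nabla_{\xi_{ij}}u$ in $H^1(F)$. At a general point $h^0(F)$ is locally constant, so $u$ extends in every direction. Therefore $\nabla u$ induces zero on $H^1$.

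Let $M\subset F$ be the saturation of the image of $\nabla u$. The map $H^1(\omega^{-1}(-B))\to H^1(M)$ is surjective, so $H^1(M)\to H^1(F)$ is zero. Hence
$$h^0(F/M)=h^0(F)-\chi(M)\geq g-\deg M.$$
By Lemma~\ref{lem:degree}, $\deg M\leq m+w_S$, and every subsheaf of $F/M$ has degree at most $rm+w_S-\deg M$. Lemma~\ref{lem:BN} now gives
$$g-\deg M\leq\max\left(r-1,\ rm+w_S-\deg M+r-1-\frac g2\right),$$
which implies the claim.
\end{proof}

\begin{proposition}\label{prop:nonspecial-rank}
A coefficient system $\V$ is nonspecial if every irreducible summand of $\V_\C$ has rank less than $g/4$.
\end{proposition}

\begin{proof}
Consider one summand, of rank $r<g/4$. Lemma~\ref{lem:obstruction} with $m=2$ and $S=\emptyset$ gives (a). If $w_S\leq r$, the same lemma with $m=1$ gives $h^0(E_S(x))=0$. If $w_S>r$, then Lemmas~\ref{lem:degree} and~\ref{lem:BN} give
$$h^0(E_S(x))\leq\max(r,\ w_S+2r-g/2)<w_S.$$
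So $h^0(E_S(x))\leq w_S$ for each summand, with strict inequality if $w_S>0$. If $S$ is nonempty, then $w_S>0$ for some summand, because $\V$ has nontrivial monodromy at every puncture. Adding over the summands gives (b).
\end{proof}

\subsection{Covers that are trivial on two handles}
For a cover $f\colon X\to C$, let $R_S$ be the part of the ramification divisor lying over $S$. When $\V=\V_\varphi$, a local computation gives $f_*\sO_X(R_S)=\sO_C\oplus E_S$ and $\deg R_S=2w_S$. Conditions (a) and (b) become
\begin{equation}\label{eq:on-X}
h^0(X,f^*(x+y))=1,\qquad h^0(X,R_S+f^*x)-1<\tfrac12\deg R_S.
\end{equation}

\begin{proposition}\label{prop:nonspecial-handles}
If $\varphi$ is as in case (3) of Theorem~\ref{thm:prym}, then $\V_\varphi$ is nonspecial.
\end{proposition}

\begin{proof}
Pinch the boundary of the subsurface. Then $C$ degenerates to a nodal curve $C_1\cup C_2$, where $C_2$ has genus two and $C_1$ contains the branch points. We may take $C_1$ to be nonhyperelliptic. The cover extends over the degeneration and is \'etale near the node. Its special fiber consists of a connected cover $X_1$ of $C_1$, with $d$ copies of $C_2$ attached.

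Let $x$ and $y$ specialize to general points of $C_2$. Then all sections of $\sO_{C_2}(x+y)$ are constant. On the special fiber, the two spaces of sections in \eqref{eq:on-X} therefore have dimensions $1$ and $h^0(X_1,R_S)$.

The curve $X_1$ is nonhyperelliptic, since it dominates $C_1$. For nonempty $S$, the divisor $R_S$ is nonzero, and $K_{X_1}-R_S$ is equivalent to a nonzero effective divisor by the Hurwitz formula. Clifford's theorem gives $h^0(X_1,R_S)-1<\frac12\deg R_S$. By semicontinuity, \eqref{eq:on-X} holds on nearby smooth fibers.
\end{proof}

\section{Reconstruction from the variation of Hodge structure}\label{s:reconstruction}

In this section $(\sZ,\theta)$ is a matching of coefficient systems $\V$ and $\V'$, of ranks $r$ and $r'$. At a point $(t,t')\in\sZ$, we use primes for the objects attached to $(t',\V')$. A tangent vector $v$ to $\sZ$ has images $\xi(v)\in T$ and $\xi'(v)\in T'$, and
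\begin{equation}\label{eq:intertwine}
\theta\circ\Phi(\xi(v))=\Phi'(\xi'(v))\circ\theta.
\end{equation}
Choose a linear section of the surjection $v\mapsto\xi'(v)$ and compose it with $v\mapsto\xi(v)$. This gives a linear map $\iota\colon T'\to T$ which preserves ranks. The conclusions below are symmetric in $\V$ and $\V'$, so we assume $r'\leq r$.

\subsection{Reconstructing the curve}

\begin{proposition}\label{prop:curve}
For every $(t,t')\in\sZ$, the curves $C_t$ and $C_{t'}$ are isomorphic.
\end{proposition}

\begin{proof}
The coarse moduli space of curves is separated, so it suffices to treat a dense set of points of $\sZ$. We may thus assume that \eqref{eq:FL} holds on $C$.

For $x\in C'-D'$, let $\eta_x\in H^0(C,\omega^2)^\vee$ be the deformation of $C$ underlying $\iota(\xi'_x)$. By Lemma~\ref{lem:schiffer} and Proposition~\ref{prop:small-rank}(1), it is supported on a divisor of degree at most $3$. Among such divisors there is a unique smallest one, $Z_x$. Being supported on a divisor is a closed algebraic condition, so by uniqueness $x\mapsto Z_x$ defines a rational map from $C'$ to a symmetric power of $C$. For general $x$, write
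$$Z_x=Z_0+Y_x,$$
where $Z_0$ is fixed and the family $Y_x$ has no fixed point. Put $m=\deg Y_x$. We claim that $m=1$.

Suppose $m=0$. The $\xi'_x$ with $x$ general span $T'$, so $\overline{\iota(\xi')}$ is supported on $Z_0$ for every $\xi'\in T'$. Any $\xi\in T$ has the form $\xi(v)$, and \eqref{eq:intertwine} gives $\Phi\bigl(\xi-\iota(\xi'(v))\bigr)=0$. By Proposition~\ref{prop:small-rank}(1), it follows that $\bar\xi$ is supported on a divisor of degree at most $6$. Such functionals form a set of dimension at most $12$. This is impossible, as $\xi\mapsto\bar\xi$ maps $T$ onto a space of dimension $3g-3$.

Now choose general points $x_1,\dots,x_4\in C'$. The divisors $Z_0,Y_{x_1},\dots,Y_{x_4}$ are pairwise disjoint, and $\eta=\sum\eta_{x_i}$ is supported on their sum $Z^*$, which has degree at most $12$. By Proposition~\ref{prop:small-rank}(2), $\eta$ is also supported on a divisor $Z$ of degree at most $7$. Since $12+7<2g-2$, we may assume $Z\leq Z^*$.

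We have $Z\geq Y_{x_i}$ for each $i$. Otherwise there is a point $y$ of $Y_{x_i}$ such that $\eta$ is supported on $Z^*-y$. The same then holds for $\eta_{x_i}=\eta-\sum_{j\neq i}\eta_{x_j}$. So $\eta_{x_i}$ is supported on $Z_{x_i}-y$, contrary to minimality. Hence $4m\leq7$, and the claim follows.

Thus $x\mapsto Y_x$ is a nonconstant map $C'\to C$. Both curves have genus $g\geq2$, so it is an isomorphism.
\end{proof}

\subsection{Reconstructing the punctures}
For the rest of this section, assume that $\V$ and $\V'$ are nonspecial. Let $\sZ^\circ\subset\sZ$ be a small open ball on which $C_t$ has no nontrivial automorphisms and on which the conditions of Definition~\ref{def:nonspecial} hold for both systems. By Proposition~\ref{prop:curve}, the two families of curves over $\sZ^\circ$ have the same classifying map to the locus where $\sM_g$ is a fine moduli space. We identify the two families. In particular, $\xi(v)$ and $\xi'(v)$ have the same underlying deformation of $C$.

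\begin{proposition}\label{prop:punctures}
At every point of $\sZ^\circ$ we have $D=D'$.
\end{proposition}

\begin{proof}
Let $x\in C$ be general, and define $\xi_x$ and $\xi'_x$ with the same trivialization of $\omega^2$. The vectors $\iota(\xi'_x)$ and $\xi_x$ agree on $H^0(\omega^2)$. So
$$\iota(\xi'_x)=\xi_x+\sum_{p\in S}a_p\xi_p$$
for some $S\subset D$ and some nonzero numbers $a_p$. This vector has rank at most $r'\leq r$. By Lemma~\ref{lem:schiffer} and condition (b), $S$ is empty.

It follows that the transpose $H^0(\omega^2(D))\to H^0(\omega^2(D'))$ of $\iota$ preserves the value of a quadratic differential at a general point. So it is an inclusion of spaces of meromorphic differentials. Since $\omega^2(D)$ is globally generated, $D\leq D'$. The two divisors have the same degree.
\end{proof}

\subsection{Reconstructing the local system}

\begin{proposition}\label{prop:flat}
At every point of $\sZ^\circ$, the map $\theta$ is induced by an isomorphism $\psi\colon\V\to\V'$ of $\Q$-local systems on $U$.
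\end{proposition}

\begin{proof}
The projection $\sZ^\circ\to\sT$ has local sections. So on every small deformation of $(C,D)$ we have both local systems, and $\theta$ remains an isomorphism of Hodge structures commuting with the derivatives of the period maps.

Call $y\in U$ \emph{good} if $H^0(E(y))=H^0(E'(y))=0$. By condition (a), all but finitely many points are good. At a good point, Lemma~\ref{lem:schiffer} shows that $s\in H^{1,0}(\V)$ vanishes if and only if $\theta s$ does, and that both evaluation maps are surjective. Hence, on the good locus, there is a unique isomorphism of bundles $\psi\colon\V\otimes\sO\to\V'\otimes\sO$ such that
\begin{equation}\label{eq:psi}
\theta s=\psi s\qquad\text{for all }s\in H^{1,0}(\V).
\end{equation}
The same construction applies to small deformations of $(C,D)$, and it depends holomorphically on parameters.

We show that $\psi$ is flat. Let $x$ be a general point. Choose a coordinate $z$ centered at $x$ so that the closed disc $|z|\leq2$ consists of good points. Define a deformation $C_\epsilon$ by keeping $C^-=C-\{|z|\leq1\}$ fixed and gluing in a disc with coordinate
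$$w=z+\epsilon/z$$
along the annulus $1<|z|<2$. We use flat frames on the disc. A dot denotes the derivative at $\epsilon=0$; for forms and bundle maps it is taken on the fixed surface $C^-$.

Let $s\in H^{1,0}(\V)$ vanish at $x$, and extend it to a holomorphic family of forms $s_\epsilon$ on $C_\epsilon$. On the disc, write $s_\epsilon=h_\epsilon(w)\,dw$. On the annulus we then have
$$\dot s=\dot h(z)\,dz+d\bigl(h_0(z)/z\bigr).$$
Since $h_0(0)=0$, the right side is holomorphic on $|z|<2$. So $\dot s$ extends to an element of $H^{1,0}(\V)$ on $C$. The form $\theta s$ also vanishes at $x$, so the same is true of the derivative $\dot s'$ of $s'_\epsilon=\theta s_\epsilon$.

The space $H(\V)$ injects into $H^1(C^--D,\V)$, and there the class of $\dot s$ is the derivative of the class of $s_\epsilon$. The same holds for $\V'$. As $\theta$ is constant, we conclude that $\dot s'=\theta\dot s=\psi\dot s$. On the other hand, differentiating $s'_\epsilon=\psi_\epsilon s_\epsilon$ gives $\dot s'=\dot\psi s+\psi\dot s$. Therefore $\dot\psi s=0$ on the annulus.

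By condition (a) and Serre duality, the forms vanishing at $x$ span the fiber at a general point. Hence $\dot\psi=0$. Write $\psi_\epsilon=\Psi_\epsilon(w)$ on the disc, with $\Psi_\epsilon$ a holomorphic matrix. Then
$$0=\dot\psi=\dot\Psi(z)+\frac1z\,\frac{d\Psi_0}{dz}(z).$$
The coefficient of $1/z$ shows that $d\Psi_0/dz$ vanishes at $0$. That is, $\nabla\psi$ vanishes at the general point $x$. So $\psi$ is flat, and it extends to an isomorphism $\V_\C\to\V'_\C$ on $U$.

By \eqref{eq:psi}, the maps $H^1(\psi)$ and $\theta$ agree on $H^{1,0}$. Both commute with the operators $\Phi(\xi_y)$. The images of these operators span $H^{0,1}$, because they are symmetric and have no common kernel. So $H^1(\psi)=\theta$.

Finally, the map
\begin{equation}\label{eq:faithful}
\Hom(\V,\V')\longrightarrow\Hom(H(\V),H(\V'))
\end{equation}
is injective after tensoring with $\C$, since $H^{1,0}(\V)$ spans the general fiber. As $\theta$ is rational, so is $\psi$.
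\end{proof}

\begin{theorem}\label{thm:nonspecial}
The conclusion of Theorem~\ref{thm:local-systems} holds for any two nonspecial coefficient systems on $\Sigma_{g,n}$.
\end{theorem}

\begin{proof}
First consider any matching $(\sZ,\theta)$ of nonspecial systems. The identification of the two families of punctured curves over $\sZ^\circ$ determines a mapping class $h$, with $t'=h\cdot t$ on $\sZ^\circ$. By the identity theorem, $t'=h\cdot t$ on all of $\sZ$. By Proposition~\ref{prop:flat}, $\theta$ is induced by $h$ and an isomorphism $\V\simeq h^*\V'$. This last statement is topological. So $\theta$ is induced by an isomorphism of triples at every point of $\sZ$.

It remains to check the hypothesis of Lemma~\ref{lem:spread}. Apply that lemma first to two copies of $\V$, with $t'=t$ and $\theta$ the identity. The resulting matching lies in the graph of a mapping class, so $2\dim\sT-k\leq\dim\sT$. Hence $k=\dim\sT$, and $k'\leq k$ for every $\V'$.
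\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Proofs of Theorems~\ref{thm:base} and~\ref{thm:local-systems}}\label{ss:proof-isogeny}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Write $f=f_t$ and $f'=f_{t'}$. An isogeny gives an isomorphism $H_t(\V_\varphi)\simeq H_{t'}(\V_\varphi)$. By Lemma~\ref{lem:spread} with $\V=\V'=\V_\varphi$, the point $(t,t')$ lies on a matching. Now apply Proposition~\ref{prop:curve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local-systems}]
Combine Proposition~\ref{prop:nonspecial-rank} with Theorem~\ref{thm:nonspecial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isotypic}]
Since $V$ is faithful and $V^G=0$, it defines a coefficient system on the complement of the branch locus of each cover. Theorem~\ref{thm:local-systems} gives an isomorphism of punctured curves that identifies the two local systems. It therefore identifies the kernels of their monodromy representations. These kernels are the subgroups defining $X$ and $X'$.
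\end{proof}

\subsection{Integral structures}
To handle covers that are not Galois, we need to pass from integrality on homology to integrality on fibers.

\begin{lemma}\label{lem:integral}
Let $\LL$ and $\MM$ be local systems of free abelian groups of rank $r$ on $U$. Let $\beta\colon\LL\times\MM\to\Q$ be a flat pairing whose intersection pairing $H_1(U,\LL)\times H_1(U,\MM)\to\Q$ takes integer values. Suppose either that $r\leq g-2$, or that $\LL$ and $\MM$ are both trivial on a subsurface of genus one. Then $\beta$ takes integer values.
\end{lemma}

\begin{proof}
In the second case, take loops $\gamma$ and $\delta$ in the subsurface meeting once. The cycles $\gamma\otimes u$ and $\delta\otimes v$ have intersection number $\pm\beta(u,v)$.

In the first case, let $c\Z$ be the group generated by the values of $\beta$. Suppose that a prime $\ell$ divides the denominator of $c$. Then $\beta/c$ reduces to a nonzero $\mathbb F_\ell$-valued pairing whose intersection pairing is zero. Let $\LL_1$ be its left kernel, and put $A=\LL/\LL_1$. The quotient of $\MM$ by the right kernel is $A^\vee$.

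The cokernel of $H_1(U,\LL)\to H_1(U,A)$ embeds in $H_0(U,\LL_1)$, which is generated by $r$ elements. So the image of this map has codimension at most $r$. The same holds for $H_1(U,\MM)\to H_1(U,A^\vee)$. The two images are orthogonal, so the intersection pairing on $H_1(U,A)\times H_1(U,A^\vee)$ has rank at most $2r$.

By Poincar\'e duality, this rank is the dimension of the image of $H^1_c(U,A)$ in $H^1(U,A)$. That image is $H^1(C,j_*A)$, and
$$\dim H^1(C,j_*A)\geq-\chi(C,j_*A)\geq(2g-2)\rk A\geq2g-2.$$
This contradicts $r\leq g-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prym}}\label{ss:proof-prym}
In all three cases $\V_\varphi$ is nonspecial, by Propositions~\ref{prop:nonspecial-rank} and~\ref{prop:nonspecial-handles}. Let $f\in\sH_\varphi$ be very general, and let $f'\in\sH_\varphi$ have an isogenous Prym variety. By Theorem~\ref{thm:nonspecial}, we may assume that $f$ and $f'$ have the same base and branch locus, and that the isogeny is induced by an isomorphism $\psi\colon\V\to\V'$ between the trace zero parts of $f_*\Q$ and $f'_*\Q$.

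In case (1), each cover is determined by the kernel of the monodromy of its local system. So $f\simeq f'$.

In cases (2) and (3), assume that the isogeny is an isomorphism of polarized abelian varieties. Give $\V$ and $\V'$ the forms for which the points of a fiber are orthonormal. Under Poincar\'e duality these induce the intersection forms of $X$ and $X'$. The map $\theta=H^1(\psi)$ preserves these forms, and it identifies the lattices
$$\Lambda=\ker\bigl(H_1(X,\Z)\to H_1(C,\Z)\bigr),\qquad \Lambda'=\ker\bigl(H_1(X',\Z)\to H_1(C,\Z)\bigr).$$
If $\psi^*$ is the adjoint of $\psi$, then $\psi^*\psi$ acts as the identity on $H(\V)$. By the injectivity of \eqref{eq:faithful}, $\psi$ is an isometry.

Let $\LL=\V\cap f_*\Z$ and $\LL'=\V'\cap f'_*\Z$. Their fibers are root lattices of type $A_{d-1}$. Let $\MM\subset\V'$ be the dual lattice of $\LL'$. Orthogonal projection gives an exact sequence on $U$,
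$$0\to\Z\to f'_*\Z\to\MM\to0.$$
On $H_0$ the first map is multiplication by $d$, which is injective. So every class in $H_1(U,\MM)$ is the projection of an integral cycle on $X'$, and therefore pairs integrally with $\Lambda'$. Also $H_1(U,\LL)$ maps into $\Lambda$.

Thus Lemma~\ref{lem:integral} applies to the pairing $\beta(u,v)=\langle\psi u,v\rangle$ on $\LL\times\MM$. In case (2) we have $d-1\leq g-2$. In case (3) the isomorphic systems $\V$ and $\V'$ are trivial on a common subsurface of genus two. We conclude that $\psi(\LL)\subset\LL'$, and equality holds because the discriminants agree.

Every isometry of $A_{d-1}$ is a permutation of the coordinates up to sign. The symmetric group acts faithfully on $A_{d-1}$, so this permutation conjugates the monodromy of $f$ to that of $f'$. Hence $f\simeq f'$.

In every case, the fiber of the Prym map through a very general point is a single point. The points with this property form a constructible subset of $\sH_\varphi$, which must then contain a dense Zariski open set. \qed

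\section{Questions}\label{s:questions}

\subsection{Removing the conditions on the cover}
Theorem~\ref{thm:base} holds for all topological types, which suggests the following.

\begin{question}
Is there a constant $g_0$ such that the Prym map on $\sH_\varphi$ is generically injective for every $\varphi$ with $g\geq g_0$?
\end{question}

For Galois covers, Theorem~\ref{thm:nonspecial} reduces this to the two conditions in \eqref{eq:on-X}. For \'etale Galois covers only the first condition is present. It says that the sum of two general fibers of a general cover does not move in a pencil.

\subsection{Improving the genus bound}
The constant $20$ comes from the estimates in Proposition~\ref{prop:small-rank}, and we do not expect it to be optimal.

\begin{question}
Does Theorem~\ref{thm:base} hold for all $g\geq7$?
\end{question}

\end{document}
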